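\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{intro-theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQbar}{\overline{\QQ}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Escr}{\mathscr{E}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\tfr}{\mathfrak{t}}
\newcommand{\Gtilde}{\tilde{G}}
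\newcommand{\Stilde}{\tilde{S}}
\newcommand{\Ttilde}{\tilde{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\iso}{\overset{\sim}{\to}}
\newcommand{\JWK}{{}^{J}W^{K}}
\newcommand{\AStrat}[1]{{}^{#1}\!\Ascr}
\newcommand{\set}[2]{\{\,#1\ ;\ #2\,\}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Bruhat strata and CM points\\ for Shimura varieties of PEL type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.\ } We give a short proof of Wedhorn's theorem on the smoothness, dimension, non-emptiness and closure relations of the Bruhat strata in a good reduction of a Shimura variety of PEL type. Smoothness holds because the conjugate filtration does not move in a first order deformation. For non-emptiness we construct a CM point whose reduction lies in a prescribed stratum, using Lang's theorem and Hilbert's irreducibility theorem. No Ekedahl-Oort strata, Newton strata, isocrystals or displays are needed.

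\section*{Introduction}

\subsection*{Background}

The first de Rham homology of an abelian variety in characteristic $p$ contains two distinguished subspaces, the Hodge filtration $C$ and the conjugate filtration $D$. The dimension of $C\cap D$ is the $a$-number. Let $\Ascr_0$ be the special fiber of a PEL moduli space with good reduction. Recording the relative position of $C$ and $D$, with their additional structures, gives a morphism
\[
a\colon \Ascr_0\to\Bcal_{J,K}=[G\bs(\Par_J\times\Par_K)],
\]
whose fibers are the Bruhat strata of Wedhorn (\cite{Wd1}, \cite{Wd2}). Their basic properties follow formally once $a$ is known to be smooth and surjective.

In \cite{Wd1} smoothness is proved with Dieudonn\'e displays and a lemma on opposite parabolic subgroups. It can also be deduced from Zhang's theorem that the morphism to the stack of $G$-zips is smooth \cite{Zh}.

Surjectivity lies deeper. In \cite{Wd1} it is derived from the non-emptiness of all Ekedahl-Oort strata, due to Viehmann and Wedhorn \cite{VW}. The usual route to that result begins with the non-emptiness of a Newton stratum (see \cite{Lee} and \cite{KMS} for general results). It then compares the two stratifications in the affine Weyl group and moves into the required stratum by an isogeny (\cite{VW}, \cite{Nie}, \cite{HR}). Other approaches use Hasse invariants in the projective case \cite{Kos}, the Hodge-Tate period map for $p\geq5$ \cite{An}, or syntomic realizations \cite{MY}. All these works establish finer statements than the one needed for Bruhat strata.

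\subsection*{Main results}

We prove the main theorem of \cite{Wd1} (Theorem~1 and Corollary~4.2 there) directly, under the same hypotheses. The notation is explained in Sections~\ref{PEL} and~\ref{BRUHAT}.

\begin{intro-theorem}[Wedhorn]\label{Main1}
For every $[x]\in\Gamma\bs\JWK$ the Bruhat stratum $\AStrat{[x]}$ is non-empty and smooth of pure dimension $\ell(x^{J,K})$, and
\[
\overline{\AStrat{[x]}}=\bigcup_{[x']\leq[x]}\AStrat{[x']}.
\]
The same holds for the geometric Bruhat strata $\AStrat{x}$, $x\in\JWK$.
\end{intro-theorem}

It is a consequence of the following statement (Theorem~\ref{ASmooth}).

\begin{intro-theorem}\label{Main2}
The morphism $a$ is smooth, and every geometric Bruhat stratum contains the reduction of a CM point.
\end{intro-theorem}

The first assertion takes a few lines: over $k[\eps]$ one can move $C$ freely while $D$ stays fixed. For the second, observe that at a suitable CM point the projector $e$ that splits the Hodge filtration is a linear combination of endomorphisms with coefficients in $\ZZ_p^{\rm nr}$. Endomorphisms commute with the Frobenius isogeny, and therefore the reduction satisfies
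\[
C=\Ker e,\qquad D=\Img\sigma(e).
\]
By Lang's theorem every relative position has this form for a projector $e$ belonging to a maximal torus over $\ZZ_p$. By Hilbert's irreducibility theorem every such $e$ comes, up to conjugation, from a CM point.

The simplification is that these steps reach each stratum directly. We never determine an isocrystal, classify $p$-torsion group schemes, or perform a $p$-power isogeny on the point constructed. From \cite{Wd1} and \cite{VW} we take only the definition of the stratification. The classical theorems on abelian varieties that we use are stated in Section~\ref{PEL}.

The individual ideas have precedents. The horizontality of the conjugate filtration is classical \cite{Ka}. Our use of it is modeled on the theory of local models \cite{RZ}; compare \cite{EvdG} for the Siegel case. The formula for $C$ and $D$ is a variant, with additional structures, of the generalizations of Deuring's reduction theorem by Goren \cite{Go}, Yu \cite{Yu} and Zaytsev \cite{Za}. Special points are constructed by approximating tori at $p$ and $\infty$ by Langlands and Rapoport \cite{LR}, by Lee \cite{Lee}, and by Kisin, Madapusi Pera and Shin \cite{KMS}. The last two papers, which treat Newton strata, are the closest to our proof of non-emptiness. In particular we claim no novelty for Lemma~\ref{Global}, or for the idea of positioning the Hodge cocharacter by means of a torus with large Galois group (compare \cite[\S1]{KMS}, and \cite{PR} for such tori). We include a complete proof of that lemma.

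\subsection*{Contents of the paper}

Sections~\ref{PEL} and~\ref{BRUHAT} contain notation, standard facts and the definition of the strata. Section~\ref{CM} locates the reduction of a CM point. The two theorems are proved in Section~\ref{PROP}, using two lemmas on maximal tori whose proofs form Section~\ref{TORI}.

\section{Moduli spaces of PEL type}\label{PEL}

\subsection*{The moduli space $\Ascr$}

Fix a PEL datum $(\BB,{}^*,V,\langle\ ,\ \rangle,O_\BB,\Lambda,h)$ unramified at a prime $p$ (\cite[\S5]{Ko}, \cite[\S1.1]{VW}). Thus $\Lambda\subset V_{\QQ_p}$ is a self-dual $O_\BB$-stable lattice, and $O_\BB\otimes\ZZ_p$ is a product of matrix algebras over unramified extensions of $\ZZ_p$. Let $\GG$ be the $\QQ$-group of $\BB$-linear symplectic similitudes of $V$, with Lie algebra $\gfr$. As in \cite{Wd1}, $\GG$ is assumed to be connected. The lattice $\Lambda$ defines a reductive model $\Gtilde$ over $\ZZ_p$, with special fiber $G$. Let $[\mu]$ be the conjugacy class of the Hodge cocharacter $\mu_h$, and $E\subset\CC$ its field of definition.

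Fix an embedding $E\to\QQbar_p$. Write $R$ for the ring of integers of $\QQbar_p$, $R_0=\ZZ_p^{\rm nr}$ for that of the maximal unramified subextension, and $k$ for their common residue field. Let $\kappa\subset k$ be the residue field of $E$. The automorphism $c\mapsto c^p$ of $k$ and its lift to $R_0$ are both called $\sigma$. A bar over an object defined over $R_0$ or $R$ denotes its reduction to $k$.

Let $\Ascr$ be Kottwitz's moduli stack over $O_E\otimes\ZZ_{(p)}$, for some level prime to $p$. It classifies abelian schemes up to prime-to-$p$ isogeny with $O_\BB$-action, polarization and level structure, subject to the determinant condition on the Lie algebra. We denote such an object simply by $A$. The special fiber $\Ascr_0=\Ascr\otimes\kappa$ is a smooth Deligne-Mumford stack. It is equidimensional, of the same dimension as the flag variety attached to $[\mu]$.

\subsection*{Hodge projectors and parabolic subgroups}

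Let $X$ be the orbit of $h$ under the identity component $\GG(\RR)^+$. For $h'\in X$ let $e_{h'}=d\mu_{h'}(1)\in\gfr_\CC$ be the projector of $V_\CC$ onto $V^{-1,0}$ along $V^{0,-1}$. These elements lie in a single adjoint orbit, which descends to a geometrically irreducible $E$-variety $\Escr\subset\gfr_E$. Write $f^*$ for the adjoint of an endomorphism $f$ with respect to $\langle\ ,\ \rangle$. Every point $e$ of $\Escr$ satisfies
\begin{equation}\label{Proj}
e^2=e,\qquad e^*=1-e.
\end{equation}

Choose a maximal torus and a Borel subgroup $T\subset B\subset G$ over $\FF_p$, with Weyl group $W$ and simple reflections $I$. The scheme of maximal tori of $\Gtilde$ is smooth over $\ZZ_p$, so $T$ lifts to a maximal torus $\Ttilde$. Moreover $g\mapsto{}^g\Ttilde$ is a smooth morphism from $\Gtilde$ to that scheme (\cite[2.1.2 and 3.2.6]{Co}). Since $\Ttilde$ splits over $R_0$, the class $[\mu]$ contains a cocharacter $\mu$ of $\Ttilde_{R_0}$. Put $e_0=d\mu(1)$.

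An \emph{integral projector} is a $\Gtilde(R_0)$-conjugate $e\in\End(\Lambda_{R_0})$ of $e_0$. It lies in $\Escr(\QQbar_p)$, and it defines two parabolic subgroups of $G_k$,
\[
P(e)=\Stab(\Ker\bar e),\qquad Q(e)=\Stab(\Img\sigma(\bar e)).
\]
For $g\in\Gtilde(R_0)$ we have
\begin{equation}\label{Conj}
P({}^ge)={}^{\bar g}P(e),\qquad Q({}^ge)={}^{\sigma(\bar g)}Q(e).
\end{equation}
So the types $J\subseteq I$ of $P(e)$ and $K\subseteq I$ of $Q(e)$ do not depend on $e$, and $K$ is opposite to the Frobenius image of $J$. Let $P_J,P_K\supseteq B$ be the standard parabolic subgroups, and $\Par_J,\Par_K$ the corresponding flag varieties over $\kappa$. Then $\dim\Ascr_0=\dim\Par_J$.

We write ${}^JW$ and $\JWK$ for the sets of shortest representatives of $W_J\bs W$ and $W_J\bs W/W_K$, $\ell$ for the length, and $\leq$ for the Bruhat order. For $x\in\JWK$ the longest element of ${}^JW\cap W_JxW_K$ is called $x^{J,K}$.

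\subsection*{Standard facts on abelian varieties}

For an abelian scheme $A/S$ let $H(A)$ be the dual of $H^1_{\rm DR}(A/S)$, and let $C(A)=\Ker(H(A)\to\Lie A)$ be the Hodge filtration. We use three classical facts.

\medskip\noindent
\textbf{(F) Frobenius} (\cite{Oda}, \cite[\S2]{Ka}). If $S$ has characteristic $p$, the relative Frobenius $F\colon A\to A^{(p)}$ induces a map $F_*\colon H(A)\to H(A^{(p)})=H(A)^{(p)}$ with image $C(A)^{(p)}$. Its kernel is the conjugate filtration $D(A)$.

\medskip\noindent
\textbf{(D) Deformations} (Grothendieck; \cite[Ch.~V]{Me}, \cite[\S2.1.6]{Lan}). For an abelian scheme $A'$ over the dual numbers $k[\eps]$ with special fiber $A$, there is an isomorphism
\[
c\colon H(A')\iso H(A)\otimes_kk[\eps]
\]
lifting the identity, functorial in $A'$ and compatible with duality. The map $A'\mapsto c(C(A'))$ is a bijection from the deformations of $A$ to the direct summands lifting $C(A)$. An endomorphism lifts to $A'$ if and only if it preserves this summand. A prime-to-$p$ polarization lifts if and only if the summand is totally isotropic. This holds for all $p$, since the trivial divided powers on $(\eps)$ are nilpotent.

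\medskip\noindent
\textbf{(CM) Complex multiplication} (\cite[\S8]{Ko}, \cite[\S\S10,\,14]{Mi}, \cite{ST}). Each $h'\in X$ gives a point $A_{h'}\in\Ascr(\CC)$ with $H_1(A_{h'},\ZZ_{(p)})=V\cap\Lambda$. One has $H(A_{h'})=V_\CC$ and $C(A_{h'})=\Ker e_{h'}$, and $\End(A_{h'})\otimes\ZZ_{(p)}$ consists of the endomorphisms of $V\cap\Lambda$ that commute with $h'$.

If $h'$ factors through a torus of $\GG$ defined over $\QQ$, then $A_{h'}$ has complex multiplication. It therefore has a model with everywhere good reduction over some number field. Hence, for every $E$-isomorphism of fields $j\colon\CC\iso\QQbar_p$, the abelian variety $A_{h'}\otimes_j\QQbar_p$ extends to an abelian scheme over $R$. All its endomorphisms, its polarization and its level structure extend as well. We obtain a point $A_{h',j}\in\Ascr(R)$, which we call a \emph{CM point}.

\section{The Bruhat stratification}\label{BRUHAT}

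We recall the definition from \cite[\S2]{Wd1}. Let $\Ascr_0^\#\to\Ascr_0$ be the $G_\kappa$-torsor of pairs $(A,\alpha)$, where $\alpha\colon H(A)\iso\Lambda\otimes\mathscr{O}_S$ is an $O_\BB$-linear symplectic similitude. The stabilizers of $\alpha(C(A))$ and $\alpha(D(A))$ are parabolic subgroups of types $J$ and $K$. They define an equivariant morphism $a^\#$, and $a$ is its quotient by $G_\kappa$:
\[
a^\#\colon\Ascr_0^\#\to\Par_J\times\Par_K,\qquad
a\colon\Ascr_0\to\Bcal_{J,K}=[G_\kappa\bs(\Par_J\times\Par_K)].
\]

For $x\in\JWK$ let $Z_x\subset(\Par_J\times\Par_K)_k$ be the $G_k$-orbit of $(P_J,{}^xP_K)$. It is smooth and locally closed, and it corresponds to the double coset $P_JxP_K$. By the Bruhat decomposition every orbit is of this form for a unique $x$, and
\begin{equation}\label{Orbits}
\overline{Z_x}=\bigcup_{x'\leq x}Z_{x'},\qquad
\operatorname{codim}Z_x=\dim\Par_J-\ell(x^{J,K}).
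\end{equation}
The first formula is the closure relation for double cosets \cite[\S3]{BT}. The second holds because $P_J\bs P_JxP_K$ is the union of the Schubert cells $P_J\bs P_JwB$, of dimension $\ell(w)$, for $w\in{}^JW\cap W_JxW_K$.

The group $\Gamma=\Gal(k/\kappa)$ acts on $\JWK$ and permutes the $Z_x$ accordingly.\footnote{In \cite{Wd1} this group is identified with the stabilizer $\Gamma_J$ of $J$ in $\Gal(k/\FF_p)$. Our arguments apply verbatim to either group.} For $\Gamma$-orbits we write $[x']\leq[x]$ if $x'\leq\gamma x$ for some $\gamma\in\Gamma$. The $Z_z$ with $z\in[x]$ all have the same dimension. So their union is locally closed and has the $Z_z$ as its connected components. It descends to a smooth $\kappa$-subscheme $Z_{[x]}$.

\begin{definition}
The \emph{Bruhat strata} and the \emph{geometric Bruhat strata} are the locally closed substacks
\[
\AStrat{[x]}=a^{-1}([G_\kappa\bs Z_{[x]}])\subseteq\Ascr_0,\qquad
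\AStrat{x}=a_k^{-1}([G_k\bs Z_x])\subseteq\Ascr_0\otimes k,
\]
where the inverse images are taken scheme-theoretically.
\end{definition}

By construction
\begin{equation}\label{Descent}
\AStrat{[x]}\otimes_\kappa k=\coprod_{z\in[x]}\AStrat{z}.
\end{equation}

\section{CM points and Bruhat strata}\label{CM}

\begin{proposition}\label{Reduction}
Let $A=A_{h',j}$ be a CM point such that $e=j(e_{h'})$ is an integral projector. Then $a(\bar A)$ is the class of $(P(e),Q(e))$.
\end{proposition}

\begin{proof}
Let $\TT\subset\GG$ be a $\QQ$-torus through which $h'$ factors, and let $L\subset\End_\BB(V)$ be the $\QQ$-algebra generated by $\Lie\TT$. It is commutative and commutes with $h'$. It is stable under ${}^*$, because $f+f^*$ is a scalar for $f\in\gfr$. The order $O_L=L\cap\End(V\cap\Lambda)$ acts on $A$, so $O_L\otimes R$ acts on $H=H(A)$.

Now $O_L$ is a direct summand of the $\ZZ_{(p)}$-module $\End(V\cap\Lambda)$, and $e$ lies both in $L\otimes\QQbar_p$ and in $\End(\Lambda_{R_0})$. Hence $e\in O_L\otimes R_0$. Thus $e$ and $e'=\sigma(e)$ are commuting idempotents which act on $H$ as well as on $\Lambda_R$. Both satisfy~\eqref{Proj}. By (CM) there is an isomorphism
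\begin{equation}\label{Compare}
H\otimes_R\QQbar_p\cong\Lambda_R\otimes_R\QQbar_p
\end{equation}
which respects the actions of $O_\BB$ and $O_L$, and the pairings up to a scalar.

\emph{The two filtrations.} The direct summands $C(A)$ and $\Ker(e|H)$ of $H$ agree over $\QQbar_p$, so they are equal. Write $e=\sum f_i\otimes c_i$ with $f_i\in O_L$ and $c_i\in R_0$. On $\bar A$ we have $F\circ f_i=f_i^{(p)}\circ F$. So on $\bar H=H(\bar A)$ we get
\[
F_*\circ e'=\sum_i\bar c_i^{\,p}\,f_i^{(p)}\circ F_*=(e|\bar H)^{(p)}\circ F_* .
\]
The right hand side vanishes, since $F_*$ has image $C(\bar A)^{(p)}$ by (F). Hence $e'\bar H\subseteq D(\bar A)$. Both spaces have half the dimension of $\bar H$. Therefore
\[
C(\bar A)=\Ker(e|\bar H),\qquad D(\bar A)=e'\bar H.
\]

\emph{A trivialization.} It remains to find an $O_\BB$-linear symplectic isomorphism $\alpha\colon H\iso\Lambda_R$ that commutes with $e$ and $e'$. The ring $O_\BB\otimes R$ is a product of matrix algebras over the local ring $R$. A module over it that is finite and free over $R$ is therefore determined up to isomorphism by its generic fiber. So by~\eqref{Compare} there are $O_\BB\otimes R$-linear isomorphisms
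\[
ee'H\cong ee'\Lambda_R,\qquad e(1-e')H\cong e(1-e')\Lambda_R.
\]
Their sum $\beta\colon eH\iso e\Lambda_R$ commutes with $O_\BB$ and $e'$. As $e^*=1-e$, the images of $e$ and $1-e$ are totally isotropic and in perfect duality, both in $H$ and in $\Lambda_R$. Define $\beta'\colon(1-e)H\iso(1-e)\Lambda_R$ by $\langle\beta u,\beta'v\rangle=\langle u,v\rangle$. Then $\beta'$ commutes with $O_\BB^*=O_\BB$ and with $(e')^*=1-e'$. Thus $\alpha=\beta\oplus\beta'$ has the required properties, and $a^\#(\bar A,\bar\alpha)=(P(e),Q(e))$.
\end{proof}

\section{Properties of the strata}\label{PROP}

\begin{theorem}\label{ASmooth}
The morphism $a$ is smooth. For every $x\in\JWK$ there is a CM point whose reduction lies in $\AStrat{x}$.
\end{theorem}

We first explain how this implies Theorem~\ref{Main1}.

\begin{corollary}\label{Strata}
The strata $\AStrat{x}$ and $\AStrat{[x]}$ are non-empty and smooth of pure dimension $\ell(x^{J,K})$. Their closures are $\bigcup_{x'\leq x}\AStrat{x'}$ and $\bigcup_{[x']\leq[x]}\AStrat{[x']}$, respectively.
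\end{corollary}

\begin{proof}
Non-emptiness is part of the theorem. The substack $\AStrat{x}$ and the orbit $Z_x$ have the same inverse image in $\Ascr_0^\#\otimes k$. The two morphisms involved are smooth, and $\Ascr_0^\#\to\Ascr_0$ is surjective. Hence $\AStrat{x}$ is smooth, and its codimension is everywhere equal to that of $Z_x$. Smooth morphisms are open, so their inverse images commute with closures. The assertions on $\AStrat{x}$ now follow from~\eqref{Orbits} and $\dim\Ascr_0=\dim\Par_J$. Those on $\AStrat{[x]}$ can be checked over $k$, where they follow from~\eqref{Descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ASmooth}]
\emph{Smoothness.} It is enough to prove that $a^\#$ is smooth. As it is a morphism between smooth Deligne-Mumford stacks, we only need its differential to be surjective at each $k$-point $(A,\alpha)$. Identify $H(A)$ with $\Lambda_k$ by $\alpha$, and let $P$ and $Q$ be the stabilizers of $C=C(A)$ and $D=D(A)$. Every tangent vector at $(P,Q)$ has the form $({}^{g_1}P,{}^{g_2}Q)$ with $g_1,g_2\in\Ker(G(k[\eps])\to G(k))$.

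The summand $g_2^{-1}g_1C_{k[\eps]}$ lifts $C$, and it is $O_\BB$-stable and totally isotropic. By (D) it equals $c(C(A'))$ for a deformation $A'$ of $A$ with $O_\BB$-action and polarization. The level structure lifts uniquely. The determinant condition holds because $g_2^{-1}g_1$ induces an $O_\BB$-linear isomorphism $(\Lie A)_{k[\eps]}\cong\Lie A'$. So $(A',c)\in\Ascr_0^\#(k[\eps])$.

Apply the functoriality of $c$ to the homomorphism $F\colon A'\to A'^{(p)}$. It shows that $c$ identifies the map $F_*$ of $A'$ with the scalar extension of the map $F_*$ of $A$. Taking kernels gives $c(D(A'))=D_{k[\eps]}$. Consequently $g_2\circ c$ carries the two filtrations of $A'$ to $g_1C_{k[\eps]}$ and $g_2D_{k[\eps]}$. Thus $(A',g_2\circ c)$ is a tangent vector at $(A,\alpha)$ with the prescribed image.

\emph{CM points.} Let $x\in\JWK$. By Lemma~\ref{Local} below there is an integral projector $e$ with $(P(e),Q(e))\in Z_x$ that lies in $\Lie\Stilde\otimes R_0$ for a maximal torus $\Stilde$ of $\Gtilde$. By Lemma~\ref{Global} there is a CM point $A_{h',j}$ with $j(e_{h'})={}^ge$ for some $g\in\Gtilde(\ZZ_p)$. Since $\sigma(g)=g$, formula~\eqref{Conj} shows that $(P({}^ge),Q({}^ge))\in Z_x$. By Proposition~\ref{Reduction} the reduction of $A_{h',j}$ lies in $\AStrat{x}$.
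\end{proof}

\begin{example}
In the Siegel case the strata are indexed by the $a$-number $\dim(C\cap D)$. Suppose that the algebra $L$ of Section~\ref{CM} is a CM field of degree $\dim V$, unramified at $p$, and that $O_L$ is maximal. Use $j$ to view the CM type $\Phi$ as a subset of $\Hom(L,\QQ_p^{\rm nr})$. Then Proposition~\ref{Reduction} gives the $a$-number $\#(\sigma\Phi\setminus\Phi)$.

If $L$ is sextic and $p$ is inert, the set of embeddings is $\ZZ/6\ZZ$, with $\sigma$ acting by $i\mapsto i+1$. The types $\{0,1,2\}$ and $\{0,2,4\}$ give the $a$-numbers $1$ and $3$. So the torus at $p$ alone does not determine the stratum. This is why Lemma~\ref{Global} also prescribes the projector.
\end{example}

\section{Constructing maximal tori}\label{TORI}

The two remaining lemmas are purely group-theoretic.

\begin{lemma}\label{Local}
For every $x\in\JWK$ there are a maximal torus $\Stilde\subset\Gtilde$ over $\ZZ_p$ and an integral projector $e\in\Lie\Stilde\otimes R_0$ such that $(P(e),Q(e))\in Z_x$.
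\end{lemma}

\begin{proof}
The groups $P(e_0)$ and $Q(e_0)$ contain $T_k$. Hence they equal ${}^uP_J$ and ${}^vP_K$ for some $u,v\in W$. Let $n\in G(k)$ represent $uxv^{-1}\in W$. By Lang's theorem there is $\bar g\in G(k)$ with $\sigma(\bar g)=\bar gn$. The torus ${}^{\bar g}T_k$ is stable under $\sigma$, so it is defined over $\FF_p$. By Hensel's lemma and the two smoothness statements on maximal tori in Section~\ref{PEL}, it lifts to a maximal torus $\Stilde$ over $\ZZ_p$, and $\bar g$ lifts to some $g\in\Gtilde(R_0)$ with ${}^g\Ttilde_{R_0}=\Stilde_{R_0}$. Put $e={}^ge_0$. By~\eqref{Conj},
\[
(P(e),Q(e))=({}^{\bar gu}P_J,{}^{\bar gnv}P_K)=({}^{\bar gu}P_J,{}^{\bar gux}P_K)\in Z_x.\qedhere
\]
\end{proof}

For the second lemma we use Hilbert's irreducibility theorem \cite[Ch.~9]{La} in the following form.

\medskip\noindent
\textbf{(H)} \emph{Let $Y$ be an irreducible scheme of finite type over $\QQ$, and let $Y\to\mathbb{A}^n_\QQ$ be a dominant morphism with finite fibers. Then the points $s\in\ZZ^n$ whose fiber consists of exactly one point are Zariski dense.}

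\medskip\noindent
This is the usual statement on specializing polynomials, because over a dense open subset of $\mathbb{A}^n_\QQ$ the scheme $Y_{\rm red}$ is the zero locus of one irreducible polynomial $f(s_1,\dots,s_n,y)$.

\begin{lemma}\label{Global}
Let $\tfr_p$ be the Lie algebra of a maximal torus of $\GG_{\QQ_p}$, and let $e\in\Escr(\QQbar_p)$ lie in $\tfr_p\otimes\QQbar_p$. Then there are an element $h'\in X$ that factors through a $\QQ$-torus of $\GG$, an $E$-isomorphism $j\colon\CC\iso\QQbar_p$, and an element $g\in\Gtilde(\ZZ_p)$ such that $j(e_{h'})={}^ge$.
\end{lemma}

\begin{proof}
View $\gfr$ as an affine space over $\QQ$, and let $U\subset\gfr$ be the dense open set of regular semisimple elements. For $t\in U$ the connected centralizer $\TT_t$ is a maximal torus, and $\Lie\TT_t$ is the centralizer of $t$ in $\gfr$. Consider the $E$-scheme
\[
Y=\set{(t,f)\in U_E\times_E\Escr}{[t,f]=0}.
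\]
The fibers of $Y\to U$ are non-empty, since maximal tori are geometrically conjugate. They are finite, since the commutative algebra generated by $\Lie\TT_t$ has only finitely many idempotents.

\emph{The scheme $Y$ is irreducible.} Fix $(t_1,f_1)\in Y(\CC)$. Every point of $Y(\CC)$ is conjugate to one of the form $(t,f_1)$. Then $\TT_t$ and $\TT_{t_1}$ are maximal tori of the centralizer of $f_1$, so they are conjugate in that centralizer. Hence $Y\otimes_E\CC$ is the image of the irreducible variety $\GG_\CC\times(U_\CC\cap\Lie\TT_{t_1})$ under $(g,t)\mapsto({}^gt,{}^gf_1)$.

\emph{Choice of a rational point.} Let $\tfr_\infty$ be the Lie algebra of a maximal torus of $\GG_\RR$ through which $h$ factors. Put
\[
\Omega_\infty=\operatorname{Ad}(\GG(\RR)^+)(\tfr_\infty\cap U(\RR)),\qquad
\Omega_p=\operatorname{Ad}(\Gtilde(\ZZ_p))(\tfr_p\cap U(\QQ_p)).
\]
These sets are non-empty. They are open in $\gfr_\RR$ and $\gfr_{\QQ_p}$ by the implicit function theorem, because $\gfr=\Lie\TT_t\oplus[\gfr,t]$ for $t\in U$. Choose coordinates $\gfr\cong\QQ^n$. By weak approximation for $\QQ$ there is a point $r\in\QQ^n$ that lies in both sets. Consider the birational change of variables
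\[
t_i=r_i+\frac{p^N}{1+p^{2N}s_i}\qquad(1\leq i\leq n),
\]
where $N\geq1$. If $s_i$ is a non-zero integer, then $t_i-r_i$ has $p$-adic absolute value $p^{-N}$ and real absolute value at most $2p^{-N}$. Take $N$ large and apply (H) in the coordinates $s_i$, after restricting $Y$ to the open set where they are defined. We obtain $t\in U(\QQ)$ which lies in $\Omega_\infty$ and in $\Omega_p$, and over which $Y$ has exactly one point $y$. The residue field $E'$ of $y$ is a finite extension of $E$.

\emph{Conclusion.} Choose $g_\infty\in\GG(\RR)^+$ and $g\in\Gtilde(\ZZ_p)$ such that $t$ lies in ${}^{g_\infty}\tfr_\infty$ and in ${}^g\tfr_p$. Then $h'={}^{g_\infty}h$ factors through the $\QQ$-torus $\TT_t$, and
\[
(t,e_{h'})\in Y(\CC),\qquad(t,{}^ge)\in Y(\QQbar_p).
\]
Both points are supported at $y$. So they are given by two $E$-embeddings $E'\to\CC$ and $E'\to\QQbar_p$. These make $\CC$ and $\QQbar_p$ algebraically closed extensions of $E'$ of the same transcendence degree. Any $E'$-isomorphism $j\colon\CC\iso\QQbar_p$ then satisfies $j(e_{h'})={}^ge$.
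\end{proof}

\end{document}
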